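\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dto}{\overset{\mathrm{d}}{\longrightarrow}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pois}{Pois}

\title{A short proof of the limit laws for non-linear Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r>\ell\ge2$. Chin found the limiting distribution of the number of Hamilton $\ell$-cycles in a binomial random $r$-uniform hypergraph. If the mean diverges, the normalized count tends to $1$ for $\ell\ge3$ and to a lognormal variable for $\ell=2$. If the mean is constant, the limit is Poisson or mixed Poisson, respectively. We give a short, self-contained proof of all of these statements, and hence of the exact threshold conjectured by Narayanan and Schacht. The proof rests on one estimate for the overlap of two cycles, valid at every scale, and one estimate for the short paths through an edge.
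\end{abstract}

\maketitle

\section{Introduction}
For many spanning structures in random graphs, the threshold is decided by a local obstruction. Hamilton cycles are the classical example: by work of P\'osa \cite{Posa} and of Koml\'os and Szemer\'edi \cite{KS}, they appear when the vertices of degree less than two disappear. For other structures the first moment already gives the sharp threshold. Powers of Hamilton cycles are a recent example \cite{MPPS,Zh}.

Hamilton cycles in hypergraphs are of the second kind, provided that consecutive edges share at least two vertices. Dudek and Frieze \cite{DF} studied these non-linear cycles by the second moment method, and found the sharp threshold for tight cycles of uniformity at least four. Narayanan and Schacht \cite{NS} found it in every non-linear case, by bounding the second moment up to a constant factor and applying Friedgut's theorem \cite{Fr}. They conjectured that a cycle is present whenever the expected number of cycles diverges, however slowly. Chin \cite{Chin} obtained this as a consequence of limit laws for the number of cycles.

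This paper gives a simpler proof of Chin's theorems, at full strength. It uses no result from the papers above, and nothing beyond Stirling's formula and basic facts about convergence in distribution.

\subsection{Main definitions}
Fix integers $r>\ell\ge2$ and put $s=r-\ell$. Write $r=hs+t$ with $1\le t\le s$, so that $h\ge1$, and put $\lambda=t!\,(s-t)!$. We let $n\to\infty$ through multiples of $s$ and put $m=n/s$. A \emph{Hamilton $\ell$-cycle} on the vertex set $\mathbb Z_n$ is a copy of the hypergraph
\[
C=\{e_i:i\in\mathbb Z_m\},\qquad e_i=\{is+1,\dots,is+r\}.
\]
The \emph{$\ell$-path} $P_k$ has the $k$ edges $\{is+1,\dots,is+r\}\subset\mathbb Z$, $0\le i<k$, and has $sk+\ell$ vertices.

Let $G=G_r(n,p)$ contain each $r$-subset of $\mathbb Z_n$ independently with probability $p$. Let $Z$ be the number of Hamilton $\ell$-cycles in $G$, and let $\mu=\EE Z$. The first moment threshold is asymptotic to
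\[
p^*=\lambda(\eu/n)^s .
\]
With $\Aut$ denoting the number of automorphisms, define for $c\ge1$
\begin{equation}\label{eq:sigma}
A_k=\frac{\Aut(P_k)}{\lambda^k},\qquad
\alpha_k=\frac{A_kc^{-k}\eu^{-ks}}{s^2},\qquad
\sigma^2=\begin{cases}\sum_{k\ge1}\alpha_k&\text{if }\ell=2,\\ 0&\text{if }\ell\ge3.\end{cases}
\end{equation}
We will see that the $A_k$ are bounded, so the series converges. Finally, let $L=\exp(\xi-\sigma^2/2)$ with $\xi\sim\cN(0,\sigma^2)$. Thus $L=1$ when $\ell\ge3$.

\subsection{Results}
The question that led to the limit laws is the following.

\begin{conjecture}[{\cite[Conjecture 4.1]{NS}}]\label{conj}
If $\mu\to\infty$, then with high probability $G$ contains a Hamilton $\ell$-cycle.
\end{conjecture}

The main theorem describes $Z$ when its mean diverges.

\begin{theorem}[Chin \cite{Chin}]\label{thm:main}
Let $p=(c+o(1))p^*$ for a constant $c$, and suppose that $\mu\to\infty$ (which forces $c\ge1$).
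\begin{enumerate}
\item If $\ell\ge3$, then $Z/\mu\to1$ in probability.
\item If $\ell=2$, then $Z/\mu\dto L\sim\mathrm{Lognormal}(-\sigma^2/2,\sigma^2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds.
\end{corollary}

\begin{proof}
By monotonicity we may decrease $p$ so that $\mu\to\infty$ and $\mu\le n$. Then $p=(1+o(1))p^*$, by \eqref{eq:mean} below. Theorem \ref{thm:main} gives $\limsup\PP(Z=0)\le\PP(L=0)=0$.
\end{proof}

The second theorem covers the critical window.

\begin{theorem}[Chin \cite{Chin}]\label{thm:poisson}
Suppose that $\mu\to\kappa\in(0,\infty)$.
\begin{enumerate}
\item If $\ell\ge3$, then $Z\dto\Pois(\kappa)$.
\item If $\ell=2$, then $Z\dto\Pois(\kappa L)$, where $L$ is defined with $c=1$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview}
Put $W=Z/\mu$. The first step is to show that $\limsup\EE W^2\le\eu^{\sigma^2}=\EE L^2$. As in \cite{DF,NS}, we split the intersection of two cycles into paths. We also use the observation from \cite{NS} that a path is rigid away from its ends, up to $\lambda$ symmetries per edge. The new point is a single bound, Lemma \ref{lem:open}, showing that overlaps with $b$ edges have weight exponentially small in $\min(b,m-b)$. The only overlaps it omits are spanning ones, and the binomial theorem disposes of these. Dominated convergence then reduces the second moment to overlaps of fixed size.

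This replaces the four regimes treated in \cite[Section 2]{Chin}. It also applies directly to $c=1$, the case needed for the conjecture. (The estimate for intermediate overlaps in the arXiv text of \cite{Chin} passes through the series $\sum_kA_kc^{-k}$, which converges only for $c>1$.)

For $\ell=2$ we use small subgraph conditioning \cite{RW,Ja}, with the statistic found by Chin: a weighted sum $Y$ of signed counts of short paths. Chin computes the second moment of $W\eu^{-Y}$. That requires truncated exponential moments, and multivariate central limit theorems with zero, one and two planted cycles. We instead expand $\EE(W-f(Y))^2$ for a bounded function $f$. This is a one-dimensional form of the argument of Janson \cite{Ja} and Banerjee \cite[Section 3]{Ba}, and it needs only the law of the single variable $Y$ with at most one planted cycle.

Both laws follow from one estimate, Lemma \ref{lem:local}. It gives normality by Stein's method for local dependence (see \cite{BKR} and \cite[Chapter 6]{JLR}), which we run with characteristic functions as in \cite{Ti}. It also shows that planting a cycle merely adds a constant to $Y$, so no second central limit theorem is needed. For Theorem \ref{thm:poisson} we follow Chin's idea of thinning a slightly denser hypergraph.

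\subsection{Organization}
Section \ref{sec:second} bounds the second moment and proves part (1) of Theorem \ref{thm:main}. Section \ref{sec:ssc} studies $Y$, and Section \ref{sec:main} deduces part (2). Theorem \ref{thm:poisson} is proved in Section \ref{sec:poisson}.

\subsection{Notation}
We identify a hypergraph $F$ with its edge set. Thus $|F|$ counts edges, $F\cap F'$ is a set of edges, and $v(F)$ is the number of vertices covered by $F$. We write $(n)_v=n(n-1)\cdots(n-v+1)$. We let $\cC$ be a uniformly random Hamilton $\ell$-cycle, and write $\PP^*$ and $\EE^*$ for probability and expectation conditioned on $C\subset G$.

Throughout, $n$ is large. In Sections \ref{sec:second}--\ref{sec:main} we assume the hypotheses of Theorem \ref{thm:main}. Implicit constants may depend on $r$ and $c$, and on the integer $K$ of Section \ref{sec:ssc}.

\section{Second moment computation}\label{sec:second}
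Two edges of $C$ at cyclic distance $g$ share $\max(r-gs,0)$ vertices. In particular, they are consecutive if and only if they share exactly $\ell$ vertices. The \emph{blocks} $B_i=e_i\setminus e_{i+1}=\{is+1,\dots,is+s\}$ partition the vertex set, and $e_{i-h}$ cuts $B_i$ into parts of sizes $t$ and $s-t$. Every edge is a union of such parts.

It follows that an automorphism of $C$ acts on the edges as a symmetry of the $m$-gon, and that exactly $\lambda^m$ automorphisms fix every edge. All $2m$ symmetries occur, being generated by the vertex maps $y\mapsto y+s$ and $y\mapsto r+1-y$. Hence $\Aut(C)=2m\lambda^m$ and, by Stirling's formula,
\begin{equation}\label{eq:mean}
\mu=\frac{n!\,p^m}{2m\lambda^m},\qquad \mu^{1/m}=(1+o(1))\frac{p}{p^*}.
\end{equation}

Let $\emb(F)$ be the number of injections from the vertices of $F$ to $\mathbb Z_n$ that send edges of $F$ to edges of $C$. Define the \emph{weight} of $F$ by
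\[
w(F)=\frac{\PP(F\subset\cC)}{p^{|F|}}=\frac{\emb(F)}{(n)_{v(F)}\,p^{|F|}},\qquad w(\emptyset)=1.
\]
Summing over pairs of cycles, we have
\begin{equation}\label{eq:second}
\EE W^2=\sum_{F\subset C}\frac{\PP(C\cap\cC=F)}{p^{|F|}}\le\sum_{F\subset C}w(F).
\end{equation}

A nonempty proper subset $F$ of $C$ consists of \emph{runs}, that is, maximal sequences of consecutive edges. These alternate with \emph{gaps} of missing edges. A gap of $g$ edges is \emph{long} if $sg\ge\ell$ and \emph{short} otherwise. The two edges bordering a short gap have a common vertex. We write
\[
b=|F|,\qquad j=m-b,\qquad u=\#\{\text{runs}\},\qquad a=\#\{\text{long gaps}\},\qquad d=v(F)-sb .
\]
The set $F$ covers the $b$ blocks of its own edges. Of the $sg$ vertices in the blocks of a gap of length $g$, it covers the first $\min(\ell,sg)$. Therefore
\begin{equation}\label{eq:d}
d=\sum_{\text{gaps}}\min(\ell,sg),\qquad\text{so}\qquad u+(\ell-1)a\le d\le\ell u .
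\end{equation}

\begin{lemma}\label{lem:emb}
Let $D=4r^{2r+1}$. If $\emptyset\ne F\subsetneq C$, then $\emb(F)\le m^{\max(a,1)}D^u\lambda^b$.
\end{lemma}

\begin{proof}
We first choose the images of the edges. A run is sent to a sequence of consecutive edges, which is determined by its first edge and a direction. Place the runs in cyclic order, beginning just after a long gap if there is one. The first edge of a run has at most $m$ possible images. It has at most $2r$ if it meets an edge that has already been placed. This gives at most $m^{\max(a,1)}(4r)^u$ choices.

Now fix the images of the edges. If $e_{i-h},\dots,e_{i+1}$ all lie in $F$, then the images of the sets $B_i=e_i\setminus e_{i+1}$ and $B_i\cap e_{i-h}$ are determined. So there are at most $\lambda$ ways to map $B_i$. This applies to all but at most $h+1$ edges $e_i$ of each run. At most $(h+1)su+d\le2ru$ vertices remain, and each has at most $r$ possible images.
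\end{proof}

The copies of $P_k$ in $C$ are the $m$ sequences of $k$ consecutive edges, so $\emb(P_k)=m\Aut(P_k)$. Lemma \ref{lem:emb} therefore gives $A_k\le D$. Moreover, for $\ell=2$ and fixed $k$,
\begin{equation}\label{eq:path}
m\,w(P_k)=\frac{m^2A_k\lambda^k}{(n)_{sk+2}\,p^k}\longrightarrow\alpha_k .
\end{equation}

Call $F$ \emph{open} if it has a long gap. Call $F$ \emph{closed} if all its gaps are short, or if $F=C$. A closed $F$ has $v(F)=n$ and $u\le j$. By Lemma \ref{lem:emb} and \eqref{eq:mean} (or directly, if $F=C$), and since $p=O(1/n)$,
\begin{equation}\label{eq:closed}
w(F)\le\frac{(Dp)^j}{\mu}\quad\text{for closed }F,\qquad\text{and so}\qquad
\sum_{F\text{ closed}}w(F)\le\frac{(1+Dp)^m}{\mu}=O\Big(\frac1\mu\Big).
\end{equation}
Let $T_b$ be the total weight of the open sets $F\subset C$ with $b$ edges. The next lemma is our main estimate.

\begin{lemma}\label{lem:open}
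Uniformly for $0<b<m$,
\[
T_b=O\big(\eu^{-\min(b,\,m-b)/8}\,(2m\mu)^{-b/m}\big).
\]
In particular, $T_b=O(\eu^{-b/8})$ for $b\le m/2$, and $\sum_{b>m/2}T_b=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
For $0\le v\le n$, comparing each factor of $(n)_v$ with each factor of $(n-v)!$ gives
\[
n\log(n)_v-v\log n!=\sum_{1\le y\le n-v<z\le n}\log\frac zy
\ \ge\sum_{1\le y\le n-v<z\le n}\frac{z-y}{n}=\frac{v(n-v)}2 .
\]
That is, $(n)_v\ge(n!)^{v/n}\exp(v(n-v)/2n)$.

Let $F$ be open with $b$ edges. Put $v=v(F)=sb+d$ and $x=bj/m$. The function $y\mapsto y(n-y)/2n$ is $1$-Lipschitz on $[0,n]$ and equals $sx/2$ at $y=sb$. Hence $v(n-v)/2n\ge x/2-d$. Together with $(n!)^{1/n}\ge n/\eu$, this gives
\[
(n)_v\ge(n!)^{b/m}\,(n/\eu^2)^d\,\eu^{x/2}.
\]
We combine this with Lemma \ref{lem:emb}, the identity $n!\,(p/\lambda)^m=2m\mu$, and the bounds $d\le\ell u$ and $n\ge m$. With $D_1=\eu^{2\ell}D$, the result is
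\begin{equation}\label{eq:open}
w(F)\le D_1^u\,m^{a-d}\,\eu^{-x/2}\,(2m\mu)^{-b/m}.
\end{equation}
Since $\ell\ge2$, \eqref{eq:d} gives $m^{a-d}\le m^{-u}$.

To specify a set with $b$ edges and $u$ runs, choose the start of one run, then the lengths of the runs and of the gaps. The number of such sets is therefore at most
\[
m\binom{b-1}{u-1}\binom{j-1}{u-1}\le\frac{m^ux^{u-1}}{(u-1)!^2}.
\]
Using $\sum_{i\ge0}y^i/i!^2\le\eu^{2\sqrt y}$, we conclude that
\[
(2m\mu)^{b/m}\,T_b\le D_1\eu^{-x/2}\sum_{u\ge1}\frac{(D_1x)^{u-1}}{(u-1)!^2}
\le D_1\eu^{2\sqrt{D_1x}-x/2}=O(\eu^{-x/4}).
\]
Finally, $x\ge\min(b,j)/2$. The last two assertions follow because $\mu\ge1$.
\end{proof}

\begin{proposition}\label{prop:second}
We have $\limsup\EE W^2\le\eu^{\sigma^2}$.
\end{proposition}

\begin{proof}
Fix $b\ge1$. There are $O(m^a)$ open sets with $b$ edges and $a$ long gaps, and each has weight $O(m^{a-d})$ by \eqref{eq:open}. So the sets with $d>2a$ contribute $o(1)$ to $T_b$. By \eqref{eq:d}, we can have $d\le2a$ only if $\ell=2$ and $u=a$. In particular, $T_b\to0$ when $\ell\ge3$.

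If $\ell=2$ and $u=a$, then $F$ is a vertex-disjoint union of paths $P_{k_1},\dots,P_{k_u}$. We have $\emb(F)\le\prod_i\emb(P_{k_i})$ and $(n)_{v(F)}\sim\prod_i(n)_{v(P_{k_i})}$. Hence \eqref{eq:path} gives $w(F)\le(1+o(1))\prod_i(\alpha_{k_i}/m)$. Each such $F$ is described by $u!$ ordered lists of its runs, and a run of given length has $m$ possible positions. Thus
\[
\limsup_{n\to\infty}T_b\le\sum_{u\ge1}\frac1{u!}\sum_{k_1+\dots+k_u=b}\alpha_{k_1}\cdots\alpha_{k_u}.
\]
The right side sums over $b\ge1$ to $\eu^{\sigma^2}-1$. For every $\ell$, Lemma \ref{lem:open} and dominated convergence now give $\limsup\sum_bT_b\le\eu^{\sigma^2}-1$. The remaining terms of \eqref{eq:second} are $w(\emptyset)=1$ and the closed sets, which contribute $o(1)$ by \eqref{eq:closed}.
\end{proof}

For $\ell\ge3$ the proposition says that $\Var W\to0$, and part (1) of Theorem \ref{thm:main} follows.

\section{Small subgraph conditioning}\label{sec:ssc}
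In this section and the next, $\ell=2$. Fix an integer $K\ge1$ and put $\sigma_K^2=\sum_{k\le K}\alpha_k$. The letters $P$ and $Q$ range over all copies of $P_1,\dots,P_K$ in the complete $r$-uniform hypergraph on $\mathbb Z_n$. We write $P\sim Q$ if they share an edge, allowing $P=Q$. Define
\[
X_P=w(P)\prod_{e\in P}\big(\mathbf 1\{e\in G\}-p\big),\qquad Y=\sum_PX_P .
\]
Under $\PP$ the $X_P$ are centered and pairwise orthogonal. Since $\cC$ contains exactly $m$ copies of $P_k$, we have $\sum_{|P|=k}w(P)p^k=m$. Together with \eqref{eq:path}, this gives
\begin{equation}\label{eq:var}
\sum_P\EE|X_P|=O(n),\qquad V:=\Var Y=\sum_{k\le K}m\,w(P_k)(1-p)^k\longrightarrow\sigma_K^2 .
\end{equation}

For a set $S$ of edges, let
\[
Y_S=\sum_{P:\,P\cap S\ne\emptyset}X_P,\qquad U_S=\sum_{P:\,P\cap S\ne\emptyset}|X_P| .
\]
Then $|Y_S|\le U_S$, and $Y-Y_S$ depends only on $G\setminus S$.

\begin{lemma}\label{lem:local}
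Uniformly over sets $S$ of at most $2K$ edges and over all values of $G\cap S$,
\[
\EE[U_S\mid G\cap S]=O(1/n),\qquad\text{and}\qquad\EE U_C=O(1).
\]
The same bounds hold with $\EE^*$ in place of $\EE$.
\end{lemma}

\begin{proof}
The hypergraph $H=C\cup S$ has bounded maximum degree. Condition on any value of $G\cap H$. Under either measure, the edges outside $H$ remain independent with probability $p$. Since $w(P)=O(1/n)$, the conditional mean of $|X_P|$ is $O(p^{|P\setminus H|}/n)$.

Fix $e\in H$, and build a path $P\ni e$ from $e$ by adding one edge at a time at either end. Each new edge contains two of the $O(1)$ vertices already covered. So there are $O(n^{r-2})=O(1/p)$ choices for it, of which $O(1)$ lie in $H$. It follows that $\sum_{P\ni e}p^{|P\setminus H|}=O(1)$, and $\sum_{P\ni e}|X_P|$ has conditional mean $O(1/n)$. Now sum over $e\in S$, or over $e\in C$.
\end{proof}

\begin{lemma}\label{lem:clt}
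Under $\PP$ we have $Y\dto\cN(0,\sigma_K^2)$. Under $\PP^*$ we have $Y\dto\cN(\sigma_K^2,\sigma_K^2)$.
\end{lemma}

\begin{proof}
Let $\psi(y)=\eu^{\iu\tau y}$, with $\tau$ in a fixed bounded interval. By independence, $\EE[X_P\psi(Y-Y_P)]=0$. By Taylor's theorem, $\psi(Y)=\psi(Y-Y_P)+Y_P\psi'(Y)+O(U_P^2)$. Hence
\[
\EE[Y\psi(Y)]=\sum_{P\sim Q}\EE[X_PX_Q\psi'(Y)]+O\Big(\sum_{P\sim Q}\EE\big[|X_PX_Q|\,U_P\big]\Big),
\]
where the sums are over ordered pairs. Now $\psi'(Y)=\psi'(Y-Y_{P\cup Q})+O(U_{P\cup Q})$, and the first term on the right is independent of $X_PX_Q$. So Lemma \ref{lem:local}, with $S=P\cup Q$, gives
\[
\EE[X_PX_Q\psi'(Y)]=\EE[X_PX_Q]\,\EE\psi'(Y)+O(1/n)\,\EE|X_PX_Q| .
\]
It also gives $\EE[|X_PX_Q|\,U_P]=O(1/n)\,\EE|X_PX_Q|$. By the same lemma and \eqref{eq:var},
\[
\sum_{P\sim Q}\EE|X_PX_Q|=\sum_P\EE\big[|X_P|\,U_P\big]=O(1/n)\sum_P\EE|X_P|=O(1).
\]
Therefore $\EE[Y\psi(Y)]=V\,\EE\psi'(Y)+O(1/n)$. For $\phi(\tau)=\EE\eu^{\iu\tau Y}$, this says that $\phi'(\tau)=-\tau V\phi(\tau)+O(1/n)$. So $\phi(\tau)\eu^{V\tau^2/2}$ has derivative $O(1/n)$, and it equals $1$ at $\tau=0$. Thus $\phi(\tau)\to\eu^{-\sigma_K^2\tau^2/2}$, which proves the first claim.

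For the second claim, note that $Y-Y_C$ has the same law under $\PP$ and $\PP^*$. Under either measure, $X_P$ and $X_Q$ are independent unless $P\sim Q$. So under either measure Lemma \ref{lem:local} gives
\[
\Var Y_C\le\sum_{P:\,P\cap C\ne\emptyset}\Big(\EE\big[|X_P|\,U_P\big]+\EE|X_P|\,\EE U_P\Big)=O(1/n)\,\EE U_C=O(1/n).
\]
We have $\EE Y_C=0$. On the other hand, $\EE^*X_P=0$ unless $P\subset C$, and so
\[
\EE^*Y_C=\sum_{P\subset C}w(P)(1-p)^{|P|}=V.
\]
Hence $Y_C$ tends in probability to $0$ under $\PP$, and to $\sigma_K^2$ under $\PP^*$. The second claim now follows from the first.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Only the case $\ell=2$ remains. The function $y\mapsto\eu^{y-\sigma_K^2/2}$ is the density of $\cN(\sigma_K^2,\sigma_K^2)$ with respect to $\cN(0,\sigma_K^2)$. We compare $W$ with a truncation of this function, evaluated at $Y$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
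Fix $K$, let $\xi_K\sim\cN(0,\sigma_K^2)$, and put
\[
f(y)=\min\big(\eu^{y-\sigma_K^2/2},K\big),\qquad L_K=f(\xi_K).
\]
Since $Y$ is invariant under permutations of the vertices, $\EE[f(Y)\mid C'\subset G]=\EE^*f(Y)$ for every Hamilton $\ell$-cycle $C'$. Averaging over $C'$ gives $\EE[Wf(Y)]=\EE^*f(Y)$. As $f$ is bounded and continuous, Lemma \ref{lem:clt} shows that $f(Y)\dto L_K$ under $\PP$, that $\EE f(Y)^2\to\EE L_K^2$, and that
\[
\EE[Wf(Y)]\longrightarrow\EE f(\xi_K+\sigma_K^2)=\EE\big[\eu^{\xi_K-\sigma_K^2/2}f(\xi_K)\big]\ge\EE L_K^2 .
\]
Expanding the square and using Proposition \ref{prop:second}, we obtain
\[
\limsup_{n\to\infty}\EE\big(W-f(Y)\big)^2\le\eu^{\sigma^2}-\EE L_K^2=:\varepsilon_K .
\]
So every bounded $1$-Lipschitz function $\psi$ satisfies $\limsup_n|\EE\psi(W)-\EE\psi(L_K)|\le\sqrt{\varepsilon_K}$.

Now let $K\to\infty$. Then $L_K\dto L$, and Fatou's lemma gives $\liminf_K\EE L_K^2\ge\EE L^2=\eu^{\sigma^2}$. Hence $\varepsilon_K\to0$. It follows that $\EE\psi(W)\to\EE\psi(L)$ for every such $\psi$, that is, $W\dto L$.
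\end{proof}

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}
Call an edge of a hypergraph \emph{shared} if it lies in at least two of its Hamilton $\ell$-cycles. Just above the threshold there are few shared edges, so thinning acts almost independently on the different cycles.

\begin{lemma}\label{lem:shared}
If $\mu=\log n$, then the expected number of shared edges of $G$ is $O(\sqrt n\log^2n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, Section \ref{sec:second} applies with $c=1$. As in \eqref{eq:second}, the expectation is at most $\mu^2\sum_F|F|\,w(F)$, where $F$ ranges over the sets of the form $C\cap C'$ with $C'\ne C$ a Hamilton $\ell$-cycle. The open sets contribute at most $\sum_bbT_b=O(\sqrt n)$ to this sum, by Lemma \ref{lem:open}. It suffices to show that the closed sets of this form have total weight $O(1/n)$.

If $s\ge2$, then $p=O(n^{-2})$. By \eqref{eq:closed}, the total weight is at most $(1+Dp)^m-1=O(1/n)$.

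Let $s=1$. Since $C'\ne C$, there are vertices $i$ and $i+1$ that are not neighbors in the cyclic order of $C'$. If $e_{i-1},e_i,e_{i+1}$ all lay in $C'$, they would be consecutive there. Then $e_{i-1}\setminus e_i=\{i\}$ and $e_i\setminus e_{i+1}=\{i+1\}$ would be neighbors in $C'$. So $F$ misses one of these three edges. By reflection, it also misses one of $e_{i-r-1},e_{i-r},e_{i-r+1}$. The two triples are disjoint because $r\ge3$. By \eqref{eq:closed}, the total weight is at most $9m(Dp)^2(1+Dp)^m=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Choose $p'$ so that the number $Z'$ of Hamilton $\ell$-cycles in $G'=G_r(n,p')$ has mean $\log n$. By \eqref{eq:mean} and Theorem \ref{thm:main}, $Z'/\log n\dto L$, where $c=1$. Form $G$ by keeping each edge of $G'$ independently with probability
\[
\rho=\frac p{p'}=\Big(\frac{\mu}{\log n}\Big)^{1/m}=1-O\Big(\frac{\log\log n}{n}\Big).
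\]
By Lemma \ref{lem:shared}, with high probability $G'$ has at most $n^{2/3}$ shared edges. Condition on such a $G'$. With probability $1-o(1)$ every shared edge is kept. In that case $Z$ equals the number $\widetilde Z$ of cycles of $G'$ that keep all their unshared edges.

Different cycles have disjoint sets of unshared edges, so $\widetilde Z$ is a sum of $Z'$ independent indicators. Each has mean between $\rho^m$ and $\rho^{m-n^{2/3}}$, and both bounds are $(1+o(1))\kappa/\log n$. Hence, for fixed $z\in[0,1]$ and uniformly over such $G'$,
\[
\EE[z^Z\mid G']=\EE[z^{\widetilde Z}\mid G']+o(1)=\exp\Big(-(1+o(1))(1-z)\frac{\kappa Z'}{\log n}\Big)+o(1).
\]
Taking expectations gives $\EE z^Z\to\EE\exp(-(1-z)\kappa L)$, which is the generating function of $\Pois(\kappa L)$. Since $L=1$ when $\ell\ge3$, both parts follow.
\end{proof}

\end{document}
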